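\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}

\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\es}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\core}{\mathfrak{C}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
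\newcommand{\dend}{\hfill$\dashv$}

\title{A premouse inheriting local strength above a strong cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a coarsely iterable model of $\ZFC$. Schlutzenberg showed that the ultra-stack construction of $W$ produces a premouse $R$ inheriting all strong and Woodin cardinals. We show that above the least strong cardinal, $R$ also inherits all $\alpha$-strong cardinals, for every ordinal $\alpha$, and all Shelah and superstrong cardinals. Measurable and subcompact cardinals are inherited everywhere.

The restriction is necessary. The least $\kappa$ which is strong up to a measurable in $W$ is not even $(\kappa+2)$-strong in $R$. Moreover, if $W$ has a Woodin cardinal, then no premouse built from ultra-backgrounded levels inherits all the local strength of $W$.
\end{abstract}

\section{Introduction}\label{sec:intro}

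Suppose that $\kappa$ is $\alpha$-strong in an iterable universe $W$, and that $L[\es]$ is obtained by a background construction in $W$. Must $\kappa$ be $\alpha$-strong in $L[\es]$? The difficulty is that a mouse projecting below $\alpha$ can owe its place in $L[\es]$ to background extenders far above $\alpha$. An ultrapower witnessing the strength of $\kappa$ need not contain those extenders, so its version of $L[\es]$ may omit the mouse. We will show that for the right construction, this does not happen above a strong cardinal.

The fully backgrounded construction of Mitchell and Steel \cite{fsit} inherits Woodin cardinals. Steel \cite{localKc} raised the corresponding questions for strong and $\lambda$-strong cardinals. His local $K^c$-construction inherits $\lambda$-strength for limit cardinals $\lambda$, but it is only available when $W$ is itself a premouse, and it uses partial background extenders. For an arbitrary coarsely iterable $W\models\ZFC$, Schlutzenberg \cite{S} introduced the \emph{ultra-stack construction}. Its output $R$ is definable over $W$ without parameters and inherits the strong and Woodin cardinals of $W$, and iteration trees on its levels lift to non-dropping trees on $W$. Local strength was left unresolved there, with the suggestion that it might not be inherited \cite[Remark 6.20]{S}.

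In \S\ref{sec:inherit} we strengthen that theorem, for the same model and under the same hypothesis. If $\mu$ is strong in $W$ and $\kappa\geq\mu$, then
\begin{enumerate}
\item for every ordinal $\alpha$, if $\kappa$ is $\alpha$-strong in $W$ then $\kappa$ is $\alpha$-strong in $R$, and
\item if $\kappa$ is Shelah, or superstrong, in $W$, then it is so in $R$.
\end{enumerate}
In (a), \emph{every} witnessing extender of $W$ restricts to a witnessing extender on the sequence of $R$. We also show that (a) holds on a tail below each Woodin cardinal, and that all measurable and subcompact cardinals are inherited.

The main step is Theorem \ref{thm:transfer}: if one cardinal is strong to $\tau$ in $R$, then every sufficiently strong extender of $W$ with a larger critical point below $\tau$ preserves $R|\tau$. The reason is that the first cardinal provides each level of $R|\tau$ with a second certificate, small enough to belong to the ultrapower. The statement resembles Woodin's universality theorem for weak extender models \cite{sem}, with a strong cardinal in the role of the supercompact.

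In \S\ref{sec:below} we show that the hypothesis $\kappa\geq\mu$ cannot be deleted from (a). The least $\kappa$ which is strong up to a measurable in $W$ is measurable in $R$, but not $(\kappa+2)$-strong there. This confirms the suggestion in \cite{S}. The failure cannot be repaired by arranging the same background conditions differently: if $W$ has a Woodin cardinal, then every premouse with ultra-backgrounded levels loses some $\lambda$-strong cardinal, with $\lambda$ inaccessible. We do not settle whether a different kind of background condition can give inheritance at all $\kappa$; see \S\ref{sec:questions}.

\subsection{Notation and terminology}

\subsubsection{General}
Throughout, $W$ is as in \cite[Theorem 6.18]{S}: a transitive class model of $\ZFC$ which, in an ambient universe satisfying $\mathsf{ZF}$, is $(\om_1+1)$-iterable for coarse trees. We work inside $W$ and call it $V$. Iterability is used only through the facts quoted in \S\ref{sec:prelim}. These are first order, so they also hold in ultrapowers of $V$.\footnote{So our results hold in any model of $\ZFC$ satisfying those facts. This matters because, at the level of a cardinal strong past a Woodin, the class of coarse trees has to be restricted; see \cite{NS}.}

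\subsubsection{Extenders}
Unless it is said to be over a premouse, an \emph{extender} is a short $V$-extender $G$ with wellfounded ultrapower, and $i_G$ is its ultrapower map. The \emph{strength} $\str(G)$ is the largest cardinal $\theta$ with $\her_\theta\sub\Ult(V,G)$. If $\kappa=\crit(G)$ then, since $G\notin\Ult(V,G)$,
\[\kappa^+\leq\str(G)\leq i_G(\kappa).\]
For $\alpha>\kappa$, $\kappa$ is \emph{$\alpha$-strong} iff $V_\alpha\sub\Ult(V,G)$ for some $G$ with critical point $\kappa$. It is \emph{${<\lambda}$-strong} iff this holds for all $\alpha\in(\kappa,\lambda)$. It is \emph{superstrong with target $\lambda$} iff it is $\lambda$-strong via some $G$ with $i_G(\kappa)=\lambda$.

We use the following standard observation. Let $M\models\ZFC$ be an inner model with $G\in M$ and $V_{\kappa+1}\sub M$. Then $G$ is an extender of $M$, and $i^M_G$ agrees with $i_G$ on $V_{\kappa+1}$.

\subsubsection{Premice}
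Premice and fine structure are as in \cite[\S1.1]{S}. Thus we use Mitchell--Steel indexing and allow extenders of superstrong type. A \emph{level} of $N$ is an initial segment $N|\eta$, and $N||\eta$ is its passive version. If $\rho$ is the largest cardinal of $P$ then $\rho^{+P}=\OR^P$. We say $P$ \emph{projects to} $\rho$ iff $\rho_\om^P=\rho$.

The natural length $\nu(F)$ of an extender $F$ over $N$ is at least $\crit(F)^{+N}$. Recall that $F$ has \emph{type Z} iff $\nu(F)=\eta+1$ for a limit $\eta=\nu(F\rest\eta)$, and $\Ult(N,F)$ and $\Ult(N,F\rest\eta)$ have the same $\eta^+$.

\section{Preliminaries on background constructions}\label{sec:prelim}

The first definition is from \cite[\S6]{S}, where constructions are called \emph{ultra-backgrounded}.

\begin{dfn}\label{dfn:con}
A \textbf{construction} is a sequence $\langle S_\alpha\rangle$ of premice, starting with $V_\om$, such that $S_\beta=\liminf_{\alpha<\beta}S_\alpha$ for limit $\beta$, and each $S_{\alpha+1}$ arises in one of the following ways.
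\begin{itemize}
\item[(J)] $S_{\alpha+1}=\J(\core_\om(S_\alpha))$, the successive cores being solid and universal.
\item[(B)] $S_\alpha$ is passive, $S_{\alpha+1}=(S_\alpha,F)$, and $F\rest\nu(F)\sub G$ for some extender $G$ with $\str(G)\geq\nu(F)$.
\item[(U)] $\alpha$ is a limit, $S_\alpha$ has a largest cardinal $\rho$, and there is an extender $G$ with $\crit(G)\leq\rho\leq\str(G)$ such that $\rho$ is a cardinal of $i_G(S_\alpha)$, and
\[S_\alpha=i_G(S_\alpha)||\OR^{S_\alpha},\quad S_{\alpha+1}\pins i_G(S_\alpha),\quad\rho_\om^{S_{\alpha+1}}=\rho,\quad\rho^{+S_{\alpha+1}}=\OR^{S_\alpha}.\]
\end{itemize}
A \textbf{stage} is a premouse occurring in some construction. It is \textbf{standard} iff it occurs at $0$, at a limit, or through (J) or (B). We call a premouse \textbf{certified} iff it is the $\om$th core of a stage.

Let $R_0=V_\om$, take unions at limits, and let $R_{\eta+1}$ be the stack of all certified $P$ such that $R_\eta\pins P$ and $P$ projects to $\OR^{R_\eta}$. The \textbf{ultra-stack model} is $R=\bigcup_{\eta\in\OR}R_\eta$.\dend
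\end{dfn}

\begin{fact}[{\cite[Theorem 6.18, and Claims 1 and 2 of its proof]{S}}]\label{fact:stack}
Every stage has an $\om$th core, and its cores are solid and universal. The model $R$ is a proper class premouse, and each strong (Woodin) cardinal is strong (Woodin) in $R$. Let $\rho$ be an infinite $R$-cardinal. Then:
\begin{enumerate}
\item $R|\rho$ is a stage.
\item If $S$ occurs after $R|\rho$ in a construction, then $S|\rho=R|\rho$ and $\rho_\om^S\geq\rho$.
\item If $P$ is certified, $R|\rho\ins P$ and $P$ projects to $\rho$, then $P\pins R$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[6.7--6.9]{S}}]\label{fact:stages}\leavevmode
\begin{enumerate}
\item If $S$ is a standard stage and $P\pins S$ projects to an $S$-cardinal, then $P$ is certified.
\item If $S_{\alpha+1}$ arises through (U), via $G$, then it is certified in $\Ult(V,G)$.
\item Suppose $P$ is certified and active type 1 or 3, and projects to $\nu=\nu(F^P)$. Then $F^P\rest\nu\sub G$ for some extender $G$ with $\str(G)\geq\nu$.\footnote{Lemma 6.9 of \cite{S} states this for stages. As observed in its proof, the initial segment condition implies that a stage with such a core $P$ equals $P$.}
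\end{enumerate}
\end{fact}

For an extender $G$ and $\tau\leq i_G(\crit(G))$, let $G^R_\tau$ be the length $\tau$ extender over $R$ derived from $i_G$. The next fact is the version for $R$ of \cite[Lemma 11.4]{fsit}.

\begin{fact}[{\cite[Claim 4 of the proof of Theorem 6.18]{S}}]\label{fact:segments}
Let $\tau$ be an $R$-cardinal and $G$ an extender such that $\crit(G)<\tau\leq\str(G)$ and $i_G(R)|\tau=R|\tau$. Suppose $\nu<\tau$ is the natural length of $G^R_\nu$, and $G^R_\nu$ is not of type Z. Then either the trivial completion of $G^R_\nu$ is in $\es^R$, or $R|\nu$ is active and the trivial completion is on the sequence of $\Ult(R|\nu,F^{R|\nu})$. In particular, $G^R_\nu\in R$.
\end{fact}

\begin{dfn}\label{dfn:ub}
A definable proper class premouse $N$ is \textbf{ultra-backgrounded} iff every $P\pins N$ which projects to an $N$-cardinal is certified.

Let $N$ be any premouse and $\kappa<\tau$ be $N$-cardinals. Then $\kappa$ \textbf{reaches} $\tau$ in $N$ iff there is $E\in\es^N$ with $\crit(E)=\kappa$ and $\nu(E)=\tau$.\dend
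\end{dfn}

A stage arising through (U) projects below its height, so $R|\tau$ is standard for each $R$-cardinal $\tau$. So $R$ is ultra-backgrounded, by \ref{fact:stages}(a). The same fact applies to the final model of any construction of length $\OR$, such as a fully backgrounded one.

Certified premice are iterable in the ambient universe, by \cite[Theorem 6.18]{S}. So the following results apply to them. Part (a) is condensation \cite[\S5]{S}, part (b) is \cite[Lemma 2.3]{def}, and part (c) is the theorem of Steel and Schlutzenberg \cite[Theorem 1.2]{def}.

\begin{fact}\label{fact:fine}
Let $Q$ be an initial segment of a certified premouse, and let $N$ be ultra-backgrounded.
\begin{enumerate}
\item If $H$ is sound, $\pi:H\to Q$ is fully elementary, $\crit(\pi)=\rho_\om^H$ and $Q|\rho_\om^H$ is passive, then $H\ins Q$.
\item Suppose $Q$ is not type 3, $r\in Q$, and $\theta\leq\rho_\om^Q$ is an infinite $Q$-cardinal. Then there is $P\ins Q$ projecting to $\theta$, and an $\mathrm{r}\Sigma_1$-elementary $\pi:P\to Q$ with $\pi\rest\theta=\id$ and $r\in\mathrm{rg}(\pi)$.
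\item If $N\models$ ``$E$ is an extender, $\nu(E)$ is a cardinal and $\str(E)\geq\nu(E)$'', then the trivial completion of $E$ is in $\es^N$.
\end{enumerate}
\end{fact}

In (a), the range of $\pi$ is the hull in $Q$ of $\rho_\om^H$ together with finitely many points. So $H$ and $\pi$ belong to every inner model of $\ZFC$ containing $Q$. Thus (a) also applies to levels $Q$ of $i_G(R)$ and embeddings $\pi\in V$.

\begin{lem}\label{lem:reach}
Let $N$ be ultra-backgrounded, $\kappa$ an infinite $N$-cardinal, $\beta\geq1$ and $\tau=(\kappa^{+\beta})^N$. Then $\kappa$ is $(\kappa+\beta)$-strong in $N$ iff $\kappa$ reaches $\tau$ in $N$.
\end{lem}
\begin{proof}
Work in $N$. By $\mathsf{GCH}$, an extender $E$ with critical point $\kappa$ witnesses $(\kappa+\beta)$-strength iff $\str(E)\geq\tau$. If $E\in\es^N$ and $\nu(E)=\tau$, this holds by coherence. Conversely, suppose $\str(E)\geq\tau$. Then $\Ult(N,E)||\tau$ has universe $\her_\tau$, so $\str(E\rest\tau)\geq\tau$. Also $\nu(E\rest\tau)=\tau$, because no extender belongs to its own ultrapower. Now apply \ref{fact:fine}(c).
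\end{proof}

\section{Analysis of ultrapowers}\label{sec:ult}

We first observe that clause (U) lets a construction follow an ultrapower as far as the strength of the extender allows, whether or not the ultrapower agrees with $R$.

\begin{lem}\label{lem:follow}
Let $G$ be an extender with critical point $\kappa$, and let $\CC$ be a construction whose last stage $A$ has height $\kappa$. Let
\[A^+=i_G(A)|\kappa^{+i_G(A)}\quad\text{and}\quad N=i_G(A^+).\]
Let $\rho\in[\kappa,\str(G)]$ be an $N$-cardinal. Let $\mathcal{L}$ be the set of $P\pins N$ such that $\kappa\leq\OR^P<\rho^{+N}$ and $P$ projects to an $N$-cardinal. Then $\CC$ extends to a construction which passes, in order, through every $P\in\mathcal{L}$, and through $N||\eta$ whenever $\eta$ is a limit of heights of members of $\mathcal{L}$.
\end{lem}
\begin{proof}
Write $j=i_G$. Note that $N|j(\kappa)=j(A)$, that $j(\kappa)$ is the largest cardinal of $N$, and that $A^+\pins N$. Enumerate $\mathcal{L}$ in increasing order as $\langle P_\gamma\rangle$. Then $P_0=A$. Each $P_\gamma$ is sound and $P_{\gamma+1}=\J(P_\gamma)$, so successor steps are made with (J).

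Let $\gamma$ be a limit and $\eta=\sup_{\beta<\gamma}\OR^{P_\beta}$. The construction has then arrived, at a limit index, at $S=N||\eta$. If $\eta=\rho^{+N}$ we stop, and if $\eta$ is a smaller $N$-cardinal then $S=P_\gamma$. Otherwise let $\rho'=|\eta|^N$, so $\kappa\leq\rho'\leq\str(G)$. Then $\rho'$ is the largest cardinal of $S$, and $P_\gamma$ is the least level of $N$ of height $\geq\eta$ which projects to $\rho'$. So $\eta=(\rho')^{+P_\gamma}$.

We claim that $P_\gamma\pins j(S)$ and that $\rho'$ is a cardinal of $j(S)$. If $\rho'<j(\kappa)$, this holds because $j(S)|j(\kappa)=j(A)=N|j(\kappa)$, and $j(\kappa)$ is a cardinal of both $N$ and $j(S)$. If $\rho'=j(\kappa)$, then $A^+\pins S$, so $N\pins j(S)$, and $\rho'$ is a cardinal of $\Ult(V,G)$. So in either case we can pass from $S$ to $P_\gamma$ by (U), via $G$.
\end{proof}

\begin{lem}\label{lem:less}
Let $G$ be an extender, $\kappa=\crit(G)$ and $j=i_G$.
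\begin{enumerate}
\item $j(R)|\kappa^{+j(R)}=R|\kappa^{+R}$.
\item Suppose $\rho\in[\kappa,\str(G)]$ is a cardinal of both $R$ and $j(R)$, and $R|\rho=j(R)|\rho$. Then every level of $j(R)$ which projects to $\rho$ is a level of $R$. In particular, $\rho^{+j(R)}\leq\rho^{+R}$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply \ref{lem:follow} with $A=R|\kappa$, which is a stage by \ref{fact:stack}(a). The resulting $N$ agrees with $j(R)$ below $j(\kappa)$. So if $\rho<j(\kappa)$, the levels in (b) are sound stages, and hence are levels of $R$ by \ref{fact:stack}(c). These levels are cofinal in $\rho^{+j(R)}$, so (b) holds for $\rho<j(\kappa)$.

If $X\in\pow(\kappa)\cap R$ then $X=j(X)\cap\kappa\in j(R)$. So $\kappa^{+R}\leq\kappa^{+j(R)}$, and (a) follows from (b) for $\rho=\kappa$. Therefore $A^+=R|\kappa^{+R}$ and
\begin{equation}\label{eqn:N}N=j(R)|j(\kappa)^{+j(R)}.\end{equation}
The first paragraph now applies to $\rho=j(\kappa)$ as well.
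\end{proof}

\begin{dfn}
An extender $G$ \textbf{coheres $R$ to} $\tau$ iff $\tau$ is an $R$-cardinal, $\crit(G)<\tau\leq\str(G)$, and $i_G(R)||\tau=R||\tau$.\dend
\end{dfn}

In this case $\tau$ is also a cardinal of $i_G(R)$, so $i_G(R)|\tau=R|\tau$. For otherwise \ref{lem:less}(b) applies to $\rho=|\tau|^{i_G(R)}$, and gives $\tau<\rho^{+i_G(R)}\leq\rho^{+R}\leq\tau$.

Part (a) of the next lemma extends \ref{fact:segments}, by a similar argument, to the endpoint $\tau$. We need this in order to lose no strength.

\begin{lem}\label{lem:absorb}\leavevmode
\begin{enumerate}
\item If $G$ coheres $R$ to $\tau$, then $\nu(G^R_\tau)=\tau$ and the trivial completion of $G^R_\tau$ is in $\es^R$. So $\crit(G)$ reaches $\tau$ in $R$.
\item If $\kappa$ reaches $\tau$ in $R$, then some extender with critical point $\kappa$ coheres $R$ to $\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a): Let $\kappa=\crit(G)$, $j=i_G$, $F=G^R_\tau$ and $U=\Ult(R,F)$. Let $\sigma:U\to j(R)$ be the factor map. Since $\sigma\rest\tau=\id$, we have $U||\tau=R||\tau$, $\tau$ is a $U$-cardinal, and $i^R_F(\kappa)\geq\tau$.

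\medskip\noindent\textsc{Claim 1.} $\nu(F)=\tau$.

\emph{Proof.} Suppose $\nu=\nu(F)<\tau$. Then $F\rest\nu\notin R$, since otherwise $R$ would compute that $|i^R_F(\kappa)|\leq|\nu|<\tau$. So by \ref{fact:segments}, $F\rest\nu$ has type Z. Let $\nu=\eta+1$. Then
\[\eta^{+\Ult(R,F\upharpoonright\eta)}=\eta^{+U}=\eta^{+R}.\]
But $F\rest\eta\in R$ by \ref{fact:segments}, so the left side has cardinality $|\eta|$ in $R$, a contradiction.

\medskip\noindent\textsc{Claim 2.} Let $\xi=\tau^{+U}$. Some construction passes through $R|\tau$ and ends with $U||\xi$.

\emph{Proof.} Let $Q\pins U$ project to $\tau$, with $\tau<\OR^Q$. If $\sigma(\tau)=\tau$ then $\sigma\rest\xi=\id$, so $Q\pins j(R)$. If $\crit(\sigma)=\tau$, apply \ref{fact:fine}(a) to $\sigma\rest Q:Q\to\sigma(Q)$. Since $j(R)|\tau$ is passive, we again get $Q\pins j(R)$. Such $Q$ are cofinal in $U||\xi$. The claim now follows from \ref{lem:follow} and line (\ref{eqn:N}), with $\rho=\tau$.

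\medskip
Let $F^*$ be the trivial completion of $F$ and $S=(U||\xi,F^*)$. Then $S$ is a premouse. Coherence holds by the choice of $U$, and the initial segment condition holds by \ref{fact:segments}, as the relevant indices are below $\tau$. By Claim 2 and clause (B), via $G$, $S$ occurs after $R|\tau$ in a construction. So $\rho_\om^S\geq\tau$ by \ref{fact:stack}(b). By Claim 1, $S$ has type 1 or 3 and is generated by the ordinals below $\tau$. So $S$ projects to $\tau$ and is its own core, and $S\pins R$ by \ref{fact:stack}(c).

Part (b): Let $E$ witness that $\kappa$ reaches $\tau$. Then $R|\lh(E)$ projects to $\tau$, so it is certified. By \ref{fact:stages}(c), there is $G$ with $E\rest\tau\sub G$ and $\str(G)\geq\tau$. The factor map $\Ult(R,E)\to i_G(R)$ is the identity below $\tau$, so $i_G(R)||\tau=\Ult(R,E)||\tau=R||\tau$.
\end{proof}

\section{Inheriting local strength}\label{sec:inherit}

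\begin{dfn}
For an ordinal $\rho$, let $\rho^*$ be the least $V$-cardinal $\geq\rho$. Let $F$ be an extender and $\tau>\crit(F)$ an $R$-cardinal. Then $F$ is \textbf{$\tau$-ample} iff $\str(F)>|\her_{\rho^*}|$ for every $R$-cardinal $\rho\in[\crit(F),\tau)$.\dend
\end{dfn}

Clearly this implies $\str(F)\geq\tau$. Measuring strength by rank gives the ampleness we will need:

\begin{lem}\label{lem:ample}
Suppose $\crit(F)=\kappa$, $\beta\geq1$ and $V_{\kappa+\beta}\sub\Ult(V,F)$. Then $F$ is $(\kappa^{+\beta})^R$-ample.
\end{lem}
\begin{proof}
Let $\gamma<\beta$ and $\rho=(\kappa^{+\gamma})^R$. Then $\rho^*\leq\kappa^{+\gamma}$. An induction on $\gamma$ gives $|\her_{\kappa^{+\gamma}}|\leq\theta$, where $\theta=|V_{\kappa+\gamma}|$. Since $V_{\kappa+\gamma+1}\sub\Ult(V,F)$, the ultrapower contains $\pow(\theta)$. So $\str(F)>\theta$.
\end{proof}

\begin{tm}[Universality]\label{thm:transfer}
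Let $\mu\leq\kappa<\tau$, and suppose that $\mu$ reaches $\tau$ in $R$. Then every $\tau$-ample extender $F$ with critical point $\kappa$ coheres $R$ to $\tau$. Hence the trivial completion of $F^R_\tau$ is in $\es^R$, and witnesses that $\kappa$ reaches $\tau$ in $R$.
\end{tm}
\begin{proof}
Let $M=\Ult(V,F)$. Since $R$ is definable without parameters, $i_F(R)=R^M$. We show, by induction on $R$-cardinals $\rho\in[\kappa,\tau]$, that
\begin{equation}\label{eqn:ind}\rho\text{ is an }R^M\text{-cardinal and }R^M|\rho=R|\rho.\end{equation}
This suffices, by \ref{lem:absorb}(a). Line (\ref{eqn:ind}) is clear for $\rho=\kappa$ and at limits, and it holds for $\rho=\kappa^{+R}$ by \ref{lem:less}(a).

So suppose it holds for $\rho$, where $\kappa<\rho<\tau$. To obtain it for $\rho^{+R}$, we show that $R$ and $R^M$ have the same levels projecting to $\rho$. Each such level of $R^M$ is a level of $R$, by \ref{lem:less}(b). For the converse, fix $P\pins R$ projecting to $\rho$. Let $\theta=|\her_{\rho^*}|$. Then $\theta\geq2^\mu$, and $\her_{\theta^+}\sub M$ by ampleness.

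\medskip\noindent\textsc{Claim.} There is an extender $G'\in\her_{\theta^+}$ with critical point $\mu$, such that $\her_{\rho^*}\sub i_{G'}(V_\mu)$, $P\pins i_{G'}(R|\mu)$, and $\rho$ is a cardinal of $i_{G'}(R|\mu)$.

\emph{Proof.} By \ref{lem:absorb}(b), fix $G$ with critical point $\mu$ which coheres $R$ to $\tau$. We have
\[\OR^P<\tau\leq\str(G)\leq i_G(\mu)\quad\text{and}\quad\rho^*\leq\str(G).\]
So $G$ has all the required properties, except perhaps for its size.

Let $Y\sub i_G(V_\mu)$ be transitive of size $\theta$, with $\her_{\rho^*}\sub Y$ and $P,\rho\in Y$. Let
\[X=\{i_G(f)(y):\mathrm{dom}(f)=V_\mu\text{ and }y\in Y^{<\om}\}.\]
Then $X\prec\Ult(V,G)$. Let $k$ be the inverse of its transitive collapse, and let $i=k^{-1}\circ i_G$. Then $k\rest Y=\id$ and $\crit(i)=\mu$. The collapse of $X$ is generated over $\mathrm{rg}(i)$ by $Y\sub i(V_\mu)$. So $i=i_{G'}$, where $G'$ is the $(\mu,i(\mu))$-extender derived from $i$. Since $|i(\mu)|\leq2^\mu\cdot\theta=\theta$, we have $G'\in\her_{\theta^+}$. Finally, $k$ fixes $P$ and $\rho$, and sends $i(R|\mu)$ to $i_G(R|\mu)$. This proves the claim.

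\medskip
Now $G'\in M$ and $V_{\mu+1}\sub M$. So $G'$ is an extender of $M$, and $i^M_{G'}$ agrees with $i_{G'}$ on $V_{\mu+1}$. In particular, $M\models\str(G')\geq\rho$. Let $R'=i^M_{G'}(R^M)$. Since $R^M|\mu=R|\mu$,
\[R'|i_{G'}(\mu)=i_{G'}(R|\mu).\]
So $P\pins R'$, $\rho$ is a cardinal of $R'$, and $R'|\rho=P|\rho=R^M|\rho$. Therefore Lemma \ref{lem:less}(b), applied \emph{inside $M$} to $G'$, gives $P\pins R^M$.
\end{proof}

We can now prove the main result.

\begin{tm}\label{thm:main}
Let $W\models\ZFC$ be coarsely iterable, as in \S\ref{sec:intro}, and let $R$ be its ultra-stack model. The following hold in $W$.
\begin{enumerate}
\item Let $\mu$ be strong and $\mu\leq\kappa<\alpha$. If $\kappa$ is $\alpha$-strong, then $\kappa$ is $\alpha$-strong in $R$. In fact, every witnessing extender has a restriction whose trivial completion is in $\es^R$ and is a witness in $R$.
\item Let $\mu$ be strong and $\mu\leq\kappa$. If $\kappa$ is Shelah, or is superstrong with target $\lambda$, then the same holds in $R$.
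\item If $\delta$ is Woodin, there is $\mu<\delta$ such that the conclusion of \textup{(a)} holds whenever $\mu\leq\kappa<\alpha<\delta$.
\item Let $\lambda=|V_\lambda|$. The cardinals below $\lambda$ which are $\lambda$-strong in $R$ form a final segment of those which are $\lambda$-strong. If there is a strong cardinal below $\lambda$, the two sets are equal.
\item A cardinal is measurable iff it is measurable in $R$. Every subcompact cardinal is subcompact in $R$.
\end{enumerate}
\end{tm}
\begin{proof}
Part (a): Write $\alpha=\kappa+\beta$ and let $\tau=(\kappa^{+\beta})^R$. Let $F$ witness that $\kappa$ is $\alpha$-strong. By \ref{fact:stack}, $\mu$ is strong in $R$, so it reaches $\tau$ in $R$ by \ref{lem:reach}. By \ref{lem:ample}, $F$ is $\tau$-ample. By \ref{thm:transfer} and the proof of \ref{lem:reach}, $F^R_\tau$ is as required.

Note that if $\alpha=|V_\alpha|$, then $\tau=\alpha$ here.

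Part (b): Let $F$ witness that $\kappa$ is superstrong with target $\lambda$. Then $\lambda=|V_\lambda|$. So by (a), $E=F^R_\lambda\in R$ and $V_\lambda^R\sub\Ult(R,E)$. Moreover, $\lambda\leq i^R_E(\kappa)\leq i_F(\kappa)=\lambda$.

Now let $\kappa$ be Shelah, and let $f:\kappa\to\kappa$ be in $R$. For $\xi<\kappa$, let $g(\xi)$ be the least $\lambda>\max(\xi,f(\xi))$ with $\lambda=|V_\lambda|$. Take $F$ with critical point $\kappa$ such that $V_\lambda\sub\Ult(V,F)$, where $\lambda=i_F(g)(\kappa)$. Then $\kappa<\lambda=|V_\lambda|$. So again $E=F^R_\lambda\in R$ and $V^R_\lambda\sub\Ult(R,E)$. Since $i^R_E(f)(\kappa)\leq i_F(f)(\kappa)<\lambda$, $E$ witnesses the Shelah property for $f$ in $R$.

Part (c): By \ref{fact:stack}, $\delta$ is Woodin in $R$, so some $\mu<\delta$ is ${<\delta}$-strong in $R$. Argue as in (a), noting that $\tau<\delta$.

Part (d): If $\mu<\lambda$ is $\lambda$-strong in $R$, then it reaches $\lambda$ in $R$. So it is $\lambda$-strong, by \ref{lem:absorb}(b). And every $\lambda$-strong $\kappa\in[\mu,\lambda)$ is $\lambda$-strong in $R$, by \ref{lem:ample} and \ref{thm:transfer}. For the last sentence, let $\mu<\lambda$ be the least strong cardinal. It is $\lambda$-strong in $R$. It is also the least $\lambda$-strong cardinal, since any $\kappa<\mu$ which is ${<\mu}$-strong is strong.

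Part (e): By \ref{lem:less}(a), every extender with critical point $\kappa$ coheres $R$ to $\kappa^{+R}$. So the first sentence follows from \ref{lem:absorb} and \ref{lem:reach}.

Let $\kappa$ be subcompact, let $D=R|\kappa^{+R}$, and let $B\in R$ be a subset of $D$. Take $\bar\kappa<\kappa$ and an elementary
\[\pi:(\her_{\bar\kappa^+},\bar D,\bar B)\to(\her_{\kappa^+},D,B)\]
with critical point $\bar\kappa$, where the predicate $D$ includes its extender sequence. Let $G$ be the $(\bar\kappa,\kappa)$-extender derived from $\pi$. Then $i_G$ agrees with $\pi$ on $V_{\bar\kappa+1}$, and $\bar D|\bar\kappa=R|\bar\kappa$. So $G$ coheres $R$ to $\kappa$, and $G^R_\kappa\in R$ by \ref{lem:absorb}(a).

Let $X\sub\bar\kappa$. If $X\in\bar D$ then $X=\pi(X)\cap\bar\kappa\in R$. If $X\in R$ then $\pi(X)\in\pow(\kappa)\cap i_G(R)\sub D$, by \ref{lem:less}(b), so $X\in\bar D$. It follows that $\bar D$ has universe $(\her_{\bar\kappa^+})^R$. Each element of $\bar D$ is coded by a subset of $\bar\kappa$ in $\bar D$, so $\pi\rest\bar D$ can be computed from $G^R_\kappa$. So $\pi\rest\bar D$ and $\bar B=(\pi\rest\bar D)^{-1}[B]$ are in $R$, and they witness subcompactness for $B$ there.
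\end{proof}

\section{Below the least strong cardinal}\label{sec:below}

We now show that \ref{thm:main}(a) fails without the strong cardinal. Inside a premouse, condensation and a $(\kappa+2)$-strong extender reflect the large cardinal configuration at $\kappa$ to smaller cardinals. The background conditions then force the reflected configuration to occur in $V$, or in an ultrapower of $V$. This is impossible at the first occurrence of a suitable configuration. We use two of them.

\begin{dfn}
Let $\kappa_0$ be the least $\kappa$ which is ${<\lambda}$-strong for some measurable $\lambda>\kappa$. Let $\kappa_1$ be the least $\kappa$ which is ${<\lambda}$-strong for some $\lambda>\kappa$ that is a limit of ${<\lambda}$-strong cardinals. Both exist if there is a Woodin cardinal.

Let $P$ be a premouse and $\lambda$ a limit cardinal of $P$. Say that $\kappa<\lambda$ \textbf{reaches up to} $\lambda$ in $P$ iff it reaches every $P$-cardinal in $(\kappa,\lambda)$. This is a first order property of $\kappa$ in $P|\lambda$. Then:
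\begin{itemize}
\item[--] $P$ is a \textbf{$0$-witness} for $\kappa$ iff $P$ is active type 1, and $\kappa$ reaches up to $\lambda=\crit(F^P)$ in $P$.
\item[--] $P$ is a \textbf{$1$-witness} for $\kappa$ iff $P$ is passive, and there is $\lambda<\OR^P$ such that $\kappa$, and cofinally many other ordinals below $\lambda$, reach up to $\lambda$ in $P$.\dend
\end{itemize}
\end{dfn}

Let $\pi:P\to Q$ be $\mathrm{r}\Sigma_1$-elementary with $\pi(\kappa)=\kappa$, where $P,Q$ have the same type. If $P$ is an $e$-witness for $\kappa$, then so is $Q$. The converse holds if the relevant $\lambda$ is in the range of $\pi$, which is automatic when $e=0$. In the next two lemmas, $e\in\{0,1\}$ and $\kappa_e$ is assumed to exist. The descent through ultrapowers in the first is like that in \cite[Lemmas 6.9 and 6.11]{S}.

\begin{lem}\label{lem:real}
If $P$ is a certified $e$-witness for $\kappa$ and $\kappa<\rho_\om^P$, then $\kappa\geq\kappa_e$.
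\end{lem}
\begin{proof}
Let $(P,\kappa)$ be a counterexample with $\OR^P$ minimal. Let $S$ be a stage with $P=\core_\om(S)$. The core map fixes $\kappa$, so $S$ is an $e$-witness for $\kappa$, say via $\lambda$.

Suppose $S$ is standard. Let $\kappa'$ reach up to $\lambda$ in $S$, and let $\tau\in(\kappa',\lambda)$ be an $S$-cardinal. The level of $S$ witnessing that $\kappa'$ reaches $\tau$ projects to $\tau$. So by \ref{fact:stages}(a),(c), there is an extender with critical point $\kappa'$ and strength $\geq\tau$. If $e=1$, it follows that $\lambda$ is a limit of measurables. If $e=0$, then $S$ arose through (B), so $\lambda$ is measurable. In both cases $|V_\alpha|<\lambda$ for all $\alpha<\lambda$, so every such $\kappa'$ is ${<\lambda}$-strong. So $\kappa\geq\kappa_e$, a contradiction.

So $S=S_{\alpha+1}$ arises through (U), via some $G$. Then $S$ is sound, so $P=S$. By \ref{fact:stages}(b), $P$ is certified in $\Ult(V,G)$. As $\kappa<\kappa_e\leq i_G(\kappa_e)$, the pair $(P,\kappa)$ is a counterexample in $\Ult(V,G)$. But $P\pins i_G(S_\alpha)$, so
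\[\OR^P<i_G(\OR^{S_\alpha})\leq i_G(\OR^P).\]
This is impossible, since by elementarity the minimal height of a counterexample in $\Ult(V,G)$ is $i_G(\OR^P)$.
\end{proof}

\begin{lem}\label{lem:block}
Let $N$ be ultra-backgrounded and $\kappa=\kappa_e$. Suppose some $P\pins N$ is an $e$-witness for $\kappa$ and projects to $\kappa^{+N}$. Then $\kappa$ is not $(\kappa+2)$-strong in $N$.
\end{lem}
\begin{proof}
Otherwise, by \ref{lem:reach}, some $E\in\es^N$ witnesses that $\kappa$ reaches $\kappa^{++N}$. Then $P\pins\Ult(N,E)$. So $\Ult(N,E)$ satisfies ``for some $\kappa'<i^N_E(\kappa)$, one of my levels is an $e$-witness for $\kappa'$ and projects to $(\kappa')^+$''. So $N$ has such a level for some $\kappa'<\kappa$. That level is certified, contradicting \ref{lem:real}.
\end{proof}

\begin{tm}\label{thm:failure}\leavevmode
\begin{enumerate}
\item Suppose $\kappa_0$ exists. Then $\kappa_0$ is $\lambda$-strong for some measurable $\lambda>\kappa_0$, but is not $(\kappa_0+2)$-strong in $R$.
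\item Suppose $\kappa_1$ exists, and let $N$ be any ultra-backgrounded premouse. Then there are $\kappa<\lambda$, with $\lambda$ measurable, such that $\kappa$ is $\lambda$-strong in $V$ but not in $N$.
\end{enumerate}
\end{tm}
\begin{proof}
Part (a): Let $\kappa=\kappa_0$, as witnessed by $\lambda$, and let $D$ be a normal measure on $\lambda$. In $\Ult(V,D)$, $\kappa$ is ${<i_D(\lambda)}$-strong. This model contains $V_\lambda$ and is closed under $\lambda$-sequences. So there is an extender $F$ with critical point $\kappa$ such that $V_\lambda\sub M=\Ult(V,F)$. Let $A=R^M|\lambda$ and $\theta=\kappa^{+R}$. By \ref{lem:less}(a), $A|\kappa^{+A}=R|\theta$. By \ref{lem:block}, it suffices to find a $0$-witness for $\kappa$ which is a level of $R$ and projects to $\theta$.

\medskip\noindent\textsc{Claim 1.} $\kappa$ reaches up to $\lambda$ in $R^M$.

\emph{Proof.} Let $\tau\in(\kappa,\lambda)$ be an $R^M$-cardinal, let $\zeta\in(\tau,\lambda)$ be inaccessible, and let $F'=F\rest\zeta$. Then $F'\in V_\lambda\sub M$, and $M\models\str(F')\geq\zeta$. Also
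\[i^M_{F'}(R^M)||\tau=i_{F'}(R|\kappa)||\tau=i_F(R|\kappa)||\tau=R^M||\tau.\]
Now apply \ref{lem:absorb}(a) inside $M$.

\medskip\noindent\textsc{Claim 2.} Some construction passes through $R|\theta$ and ends with a $0$-witness $S$ for $\kappa$, such that $S|\lambda=A$.

\emph{Proof.} By \ref{lem:follow}, applied to $F$, some construction passes through $R|\theta$ and ends with $A$. We apply \ref{lem:follow} again, to this construction and the extender derived from $i_D$. So let $A^+=i_D(A)|\lambda^{+i_D(A)}$, $N=i_D(A^+)$ and $\rho=\OR^{A^+}=\lambda^{+N}$. Note that $\rho\leq\lambda^+$, so $\rho$ is at most the strength of this extender.

Let $U=\Ult(A^+,D\cap A^+)$ and $\xi=\rho^{+U}$, and let $\sigma:U\to N$ be the factor map. The models $A^+,U,N$ have the same subsets of $\lambda$, and $\sigma\rest(\lambda+1)=\id$. So $\sigma(\rho)=\rho$ and $\sigma\rest\xi=\id$. Thus $U||\xi=N||\xi$ is a limit of levels of $N$ projecting to $\rho$, and we can continue the construction to it. Adding the trivial completion of $D\cap A^+$ gives a type 1 premouse $S$, which can be the next stage by (B). By Claim 1, $S$ is a $0$-witness for $\kappa$.

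\medskip
Let $Q=\core_\om(S)$. By \ref{fact:stack}(b), $\rho_\om^Q\geq\theta$. So $Q$ is a $0$-witness for $\kappa$, and $R|\theta\pins Q$. If $\rho_\om^Q=\theta$, then $Q\pins R$ by \ref{fact:stack}(c), and we are done.

Otherwise \ref{fact:fine}(b) gives a $0$-witness $P\pins Q$ for $\kappa$ which projects to $\theta$. As $\OR^P<\theta^{+Q}\leq\rho_\om^Q$, the core map fixes $P$. So $P\pins S$, and hence $P\pins A\pins R^M$. By \ref{lem:less}(b), applied to $F$ and $\theta$, we get $P\pins R$, as required.

\medskip
Part (b): Suppose not. Let $\lambda_1$ witness the definition of $\kappa_1$. Then $\lambda_1$ is a limit of measurables, so every ${<\lambda_1}$-strong cardinal below $\lambda_1$ is ${<\lambda_1}$-strong in $N$. By \ref{lem:reach}, $Q=N|\lambda_1^{+N}$ is a $1$-witness for $\kappa_1$. Apply \ref{fact:fine}(b) to $Q$, with $\theta=\kappa_1^{+N}$ and $r=\lambda_1$. We get a $1$-witness $P\pins N$ for $\kappa_1$ which projects to $\kappa_1^{+N}$. By \ref{lem:block}, $\kappa_1$ is not $(\kappa_1+2)$-strong in $N$. But it is ${<\lambda_1}$-strong in $N$, a contradiction.
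\end{proof}

By \ref{thm:main}(e), $\kappa_0$ is $(\kappa_0+1)$-strong in $R$. So \ref{thm:failure}(a) determines its strength in $R$ exactly.

\section{Questions}\label{sec:questions}

Let $W\models\ZFC$ be coarsely iterable. We leave open the following.
\begin{itemize}
\item[--] Does $W$ have an iterable premouse inner model which inherits $\alpha$-strength for \emph{all} $\kappa$ and $\alpha$?
\item[--] Suppose $\kappa$ is superstrong in $W$, and $W$ has no strong cardinal $\leq\kappa$. Is $\kappa$ superstrong in some iterable premouse inner model of $W$?
\end{itemize}
By \ref{thm:failure}(b), a positive answer to the first question needs a background condition more liberal than those of Definition \ref{dfn:con}. The proof of \ref{lem:real} indicates where. Either some total extenders must be admitted with backgrounds weaker than their natural length, or some levels must be admitted which do not arise as cores of stages.

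\begin{thebibliography}{9}
\bibitem{fsit} W. J. Mitchell and J. R. Steel. \emph{Fine Structure and Iteration Trees}. Lecture Notes in Logic 3, Springer, 1994.
\bibitem{NS} I. Neeman and J. R. Steel. Counterexamples to the unique and cofinal branches hypotheses. \emph{Journal of Symbolic Logic}, 71(3):977--988, 2006.
\bibitem{S} F. Schlutzenberg. A premouse inheriting strong cardinals from $V$. \emph{Annals of Pure and Applied Logic}, 171(9), 2020. arXiv:1506.04116.
\bibitem{def} F. Schlutzenberg. The definability of the extender sequence $\es$ from $\es\rest\aleph_1$ in $L[\es]$. \emph{Journal of Symbolic Logic}, 89(2):427--459, 2024. arXiv:1906.00276.
\bibitem{localKc} J. R. Steel. Local $K^c$ constructions. \emph{Journal of Symbolic Logic}, 72(3):721--737, 2007.
\bibitem{sem} W. H. Woodin. Suitable extender models I. \emph{Journal of Mathematical Logic}, 10:101--339, 2010.
\end{thebibliography}

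\end{document}
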